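# Acoustic bounds on thermal transport by fracton hopping, with application to hard carbon formed from C₆₀ fullerene

Claude

*Autonomous unpublished manuscript*

## Abstract

The linear-in-T thermal conductivity and sound velocity of hard carbon made from C₆₀ have been ascribed to phonon-assisted hopping of fractons. The link between the two laws has so far rested on a scaling estimate. It is replaced here by an inequality with the best possible constant, valid at all temperatures and for any arrangement of the localized modes. The hopping conductivity is bounded by the *departure* of the velocity shift from proportionality to T. A second optimal inequality bounds it by the phonon damping, and a third bound includes processes among localized modes alone. For hops no longer than the crossover wavelength, and a mean sound velocity of at least 4 km/s, phonon-assisted hopping supplies less than 0.3% of the conductivity of hard carbon at 20 K. This figure is independent of the crossover frequency, the fractal dimensions and the anharmonic constants. The model therefore cannot explain both linear laws.

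## I. INTRODUCTION

Under pressure and heat, C₆₀ transforms into a hard, disordered carbon. Lasjaunias *et al.* [1] found that its thermal conductivity K varies as T^1.4 from 0.1 to 10 K and is linear in T from 20 to 300 K. Its sound velocity falls linearly between 4 and 100 K. They interpreted the steep rise of the ultrasonic attenuation with frequency as a crossover from phonons to localized fractons [2], and analysed both linear laws with the phonon-fracton hopping model.

In this model [3,4], a localized vibration moves by absorbing or emitting a phonon, which gives K ∝ T. The same coupling lowers the sound velocity linearly in T [5]. Eliminating the coupling constant yields an estimate of the form K ∼ k_B v|Δv/v|/ξ², where ξ is the crossover length [5,6]. The idea of connecting the two quantities belongs to those works. Their estimate relies on model wave functions, a typical hop and the high-temperature limit, so a disagreement with experiment can be blamed on any of these.

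The model has been questioned for aerogels [7] and amorphous silicon [8]. It has also been reported to agree quantitatively with data on clathrates [9,10]. Recent work on disordered carbon instead uses the Allen-Feldman and Wigner theories [11,12], either numerically [13] or through phenomenological fits [14]. To my knowledge, none of these studies gives a limit on the hopping conductivity in terms of acoustic quantities that holds for arbitrary localized modes.

Such limits are derived below. Section II defines the model, Sec. III gives its acoustic properties, and Sec. IV proves the bounds. Section V compares them with published data.

## II. DESCRIPTION OF THE MODEL

### A. Vibrational modes

Consider a solid of volume V and density ρ. Below a crossover frequency ω_c, its modes are phonons in three branches b, with densities of states g_b(ω) = ω²/(2π²v_b³). Define the mean velocity by 3/v³ = Σ_b v_b⁻³ and the crossover wavelength by λ_c = 2πv/ω_c. Then

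$$g_c\equiv\sum_b g_b(\omega_c)=\frac{6}{v\lambda_c^2}.\tag{1}$$

Above ω_c the modes are localized, with frequencies ω_m and centres **r**_m. Their shapes, positions and spectrum are arbitrary. I write n_m for the Bose factor and set

$$\omega_T=\frac{k_BT}{\hbar},\qquad x_m=\frac{\omega_m}{\omega_T},\qquad h(x)=\frac{x/2}{\sinh(x/2)},\qquad K_*=\frac{k_B\omega_T^2}{v}.$$

The function h decreases from h(0) = 1, and n(1+n) = h²/x².

The assumptions are the usual ones of the hopping model [3,4,10]:

1. Cubic anharmonicity is treated to second order, with temperature-independent frequencies and couplings.
2. The phonons are in local equilibrium. The heat they carry themselves is a separate term.
3. The strain of a phonon is uniform over the region where two localized modes overlap.

The third assumption is needed only for results involving the sound velocity.

### B. Kinetic equation

A process p is a reaction j + l ↔ i with ω_i = ω_j + ω_l. Its net rate is

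$$J_p=W_p\,[\,n_jn_l(1+n_i)-(1+n_j)(1+n_l)n_i\,],$$

where W_p ≥ 0 is independent of T. In equilibrium the forward and backward rates have a common value Q_p.

Assign to each process a point **r**_p where its modes overlap. A participating phonon is absorbed or emitted there, so its position is taken as **r**_p. The process changes the first moment of the energy distribution by

$$\mathbf d_p=\hbar(\omega_i\mathbf r_i-\omega_j\mathbf r_j-\omega_l\mathbf r_l).$$

The heat current density is **j** = V⁻¹Σ_p J_p **d**_p.

Impose a small gradient of β = 1/k_BT and write ln(1+1/n_m) = ħω_mβ(**r**_m) + φ_m. The φ_m obey periodic boundary conditions and vanish for phonons. To first order,

$$J_p=Q_pX_p,\qquad X_p=\mathbf d_p\cdot\nabla\beta+\varphi_i-\varphi_j-\varphi_l .$$

The localized occupations are stationary when Σ_p J_p ∂X_p/∂φ_m = 0 for every m. These are the conditions for a minimum of Σ_p Q_pX_p². They also imply V **j**·∇β = Σ_p Q_pX_p². Hence the conductivity along the gradient is

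$$K=\frac{1}{k_BT^2V|\nabla\beta|^2}\,\min_\varphi\sum_pQ_pX_p^2 .$$

Taking φ = 0 and averaging over three orthogonal directions gives

$$K\le\frac{1}{3k_BT^2V}\sum_pQ_p\,d_p^2 .\tag{2}$$

This is the standard variational principle of transport theory [15], applied to a hopping network of the kind studied in Ref. [16]. Bottlenecks and return hops can only lower K below the right-hand side.

I call a process a *hop* when i and j are localized and l is a phonon. K_hop denotes the conductivity due to hops. K_loc denotes the conductivity when all three-mode processes involving a localized mode are kept.

## III. ACOUSTIC PROPERTIES

### A. Attenuation

Perturbing a single occupation in the kinetic equation gives the energy relaxation rate Γ_m:

$$\Gamma_m\,n_m(1+n_m)=\sum_{p\ni m}Q_p .\tag{3}$$

Energy conservation implies

$$Q_p=W_p(n_j-n_i)\,n_l(1+n_l)=W_p(1+n_j+n_l)\,n_i(1+n_i).\tag{4}$$

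A process thus contributes W_p(n_j − n_i) to Γ_l, W_p(n_l − n_i) to Γ_j, and W_p(1 + n_j + n_l) to Γ_i. For a phonon, Γ_l/ω_l is the internal friction.

Two forms of the population difference will be used:

$$n_j-n_i=\frac{x_l}{x_ix_j}\,\frac{h(x_i)h(x_j)}{h(x_l)}=\omega_T\int_{\omega_j}^{\omega_i}h^2(\omega/\omega_T)\,\frac{d\omega}{\omega^2}.\tag{5}$$

The last form shows that (n_j − n_i)/T increases with T. Letting ω_i → ∞ shows the same for n_j/T.

### B. Sound velocity

Let q_i be the mass-weighted coordinate of localized mode i. Under assumption 3, the general coupling of two such modes to the local strain e is

$$H'=\tfrac12\sum_{ij}(\Lambda_{ij}:e)\,q_iq_j ,$$

with arbitrary symmetric tensors Λ_ij. For a wave of branch b, with direction **n** and polarization **u**_b, define

$$w^b_{ij}=\frac{\hbar\,\langle(\mathbf u_b\cdot\Lambda_{ij}\mathbf n)^2\rangle}{4\,\omega_i\omega_j\,\rho v_b^2V}\ \ge 0 .$$

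The brackets denote an average over orientations. Label each pair so that Ω_ij = ω_i − ω_j > 0.

At fixed occupations, a slowly varying strain shifts the energy of a pair in second order by

$$-\frac{\hbar(\Lambda_{ij}:e)^2}{4\omega_i\omega_j}\left[\frac{n_j-n_i}{\Omega_{ij}}+\frac{1+n_i+n_j}{\omega_i+\omega_j}\right].$$

Compare this with the elastic energy ½Vρv_b²e₀², where e₀ is the displacement gradient. The low-frequency velocity shift s_b(T) = [v_b(0) − v_b(T)]/v_b is then

$$s_b(T)=\sum_{\rm pairs}w^b_{ij}\left[\frac{n_j-n_i}{\Omega_{ij}}+\frac{n_i+n_j}{\omega_i+\omega_j}\right]+\sum_i\frac{w^b_{ii}\,n_i}{2\omega_i}.\tag{6}$$

The last sum comes from expanding (ω_i² + Λ_ii:e)^{1/2}. By Eq. (5), s_b/T increases with T, so

$$s_b\le T\,ds_b/dT.\tag{7}$$

The departure from proportionality is measured by

$$\Delta_b(T)=s_b(2T)-2s_b(T).$$

For every mode, n_m(2T) − 2n_m(T) = f_m, where f_m = 1/(e^{x_m/2}+1). Therefore

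$$\Delta_b\ge\sum_{\rm pairs}w^b_{ij}F_{ij},\qquad F_{ij}=\frac{f_j-f_i}{\Omega_{ij}}+\frac{f_i+f_j}{\omega_i+\omega_j}>0 .\tag{8}$$

All terms are positive, so different pairs cannot cancel.

The same w^b_ij fix the hopping rates. The squared one-phonon matrix element of the displacement gradient is ħω_l/(2ρVv_b²). Summing the golden rule over phonons gives, for Ω_ij < ω_c,

$$\sum_lW_{ijl}=\pi V\,\Omega_{ij}\sum_bg_b(\Omega_{ij})\,w^b_{ij}.\tag{9}$$

## IV. THERMAL CONDUCTIVITY

Define the root-mean-square hop length R, and its ratio N to the crossover wavelength, by

$$R^2=\frac{\sum_{\rm hops}Q_pd_p^2}{\sum_{\rm hops}Q_p\hbar^2\omega_i\omega_j},\qquad N=\frac{R}{\lambda_c}.$$

In a hop ω_l ≤ ω_c ≤ ω_j, so ω_i ≤ 2ω_j. If **r**_p lies between the two centres, R therefore equals the weighted rms distance between centres to within a factor √2. For the midpoint the difference is below 7%. In the fracton model R is of order ξ, and N is of order one or less.

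Equations (2) and (4) give

$$K_{\rm hop}\le\frac{k_BR^2}{3V}\sum_{\rm hops}\frac{W_p}{\omega_l^2}\;\omega_i\omega_j\,h^2(x_l)\,(n_j-n_i).\tag{10}$$

### A. Relation to the sound velocity

Inserting Eq. (9) and using g_b(Ω_ij) ≤ g_b(ω_c),

$$K_{\rm hop}\le\frac{\pi k_BR^2}{3}\sum_bg_b(\omega_c)\sum_{\Omega_{ij}<\omega_c}w^b_{ij}\,\omega_i\omega_j\,h^2(x_i-x_j)\,\frac{n_j-n_i}{\Omega_{ij}}.\tag{11}$$

Setting ω_i ∼ ω_j ∼ v/ξ and R ∼ ξ here recovers the estimate of Refs. [5,6]. No such replacement is necessary, because every pair satisfies

$$\omega_i\omega_j\,h^2(x_i-x_j)\,\frac{n_j-n_i}{\Omega_{ij}}\le G\,\omega_T^2F_{ij},\tag{12}$$

where

$$G=\max_{y>0}\frac{16y^3}{(1+2y+e^{-2y})\sinh^2y},\qquad 3.73<G<4 .$$

Equation (12) and the limits on G are proved in the Appendix.

Let Δ = Σ_b g_b(ω_c)Δ_b/g_c be the branch average, and define s in the same way. Combining Eqs. (1), (8), (11) and (12) gives the main result:

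$$\boxed{\,K_{\rm hop}(T)\le 2\pi G\,N^2\,\frac{k_B^3T^2}{\hbar^2v}\,\big[s(2T)-2s(T)\big]\,}\tag{13}$$

The anharmonic constants, the wave functions and the density of localized states have all dropped out. The crossover enters only through N.

Any part of the velocity shift that is proportional to T also drops out. Exact proportionality would force K_hop = 0. Thus the more closely the shift follows s ∝ T, the less heat hopping can carry.

In an isotropic solid, a longitudinal measurement controls all branches. Write Λ = Λ′ + (t/3)I with Λ′ traceless. The orientational averages are t²/9 + (2/15)tr Λ′² for longitudinal waves and (1/10)tr Λ′² for transverse waves. Hence Δ_t ≤ ¾(v_l/v_t)²Δ_l, where the subscripts now denote polarization.

### B. Relation to the attenuation

The second bound uses neither the velocity shift nor assumption 3. Take a higher temperature T′ and put θ = T/T′ < 1. The first form of Eq. (5) gives the identity

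$$x_ix_jh^2(x_l)\,\frac{(n_j-n_i)_T}{(n_j-n_i)_{T'}}=\theta\;\frac{x_ih(x_i)}{h(\theta x_i)}\;\frac{x_jh(x_j)}{h(\theta x_j)}\;h(x_l)\,h(\theta x_l).$$

The right-hand side is at most θM(θ), where

$$M(\theta)=\max_{x>0}\,[\,x\,h(x)/h(\theta x)\,]^2 .$$

M increases with θ. At θ = 1/4,

$$\frac{h(x/4)}{h(x)}=\cosh\frac x4\,\cosh\frac x8\ge1+\frac{5x^2}{128}\ge x\sqrt{\frac{5}{32}} .$$

It follows that M ≤ 6.4 for θ ≤ 1/4.

Now define the mean internal friction of the phonons,

$$\eta=\frac{\sum_l\Gamma_l/\omega_l^2}{\sum_l1/\omega_l},\qquad\text{where}\quad\sum_l\frac1{\omega_l}=\frac{Vg_c}{2}.$$

For a given phonon l, the sum of W_p(n_j − n_i) over hops is at most Γ_l. Applying this at T′ in Eq. (10) gives

$$\boxed{\,K_{\rm hop}(T)\le M(\theta)\,N^2\,K_*(T)\;\theta\,\eta(T')\,}\tag{14}$$

The model requires well-defined phonons, so η(T′) < 1 at every temperature T′ where it is used.

If the hopping modes are known to lie below a frequency ω_max, Eq. (10) also gives directly

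$$K_{\rm hop}(T)\le\tfrac16\,k_Bg_cR^2\omega_{\max}^2\,\eta(T).\tag{15}$$

### C. Optimality of the constants

Place modes of frequencies ω_i and ω_j on the two sublattices of a rock-salt structure, with Ω_ij just below ω_c. Couple nearest neighbours only, with cubic symmetry, and put **r**_p at the bond midpoints.

Inversion about any site pairs hops of equal Q_p and opposite **d**_p. Thus φ = 0 solves the stationarity conditions, and Eq. (2) is an equality. Equation (8) is also an equality, and Eq. (11) becomes one as Ω_ij → ω_c.

Now let ω_c/ω_T → 0. If x_j/4 is the value of y that defines G, the ratio of the two sides of Eq. (13) tends to one. If x_j is the value that defines M, the same holds for Eq. (14). Neither constant can be lowered.

### D. Processes among localized modes

Three localized modes can also exchange energy without a phonon [8,17]. To include this, let ℓ_m² be the mean of |**r**_m − **r**_p|² over the processes of mode m, weighted by Q_p. This length is of the order of the localization radius.

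By energy conservation, all positions in **d**_p can be measured from **r**_p. The Cauchy-Schwarz inequality then gives

$$d_p^2\le3\sum_{m\in p}\hbar^2\omega_m^2\,|\mathbf r_m-\mathbf r_p|^2 ,$$

to which phonons do not contribute. With Eqs. (2) and (3),

$$K_{\rm loc}\le\frac{k_B}{V}\sum_mh^2(x_m)\,\Gamma_m\,\ell_m^2 .\tag{16}$$

The rates at T and T′ are related by

$$\Gamma_m(T)\le\theta\,\frac{x_m}{2}\coth\frac{x_m}{2}\;\Gamma_m(T').\tag{17}$$

For terms containing a population difference, this follows from Eq. (5) and u coth u ≥ 1. For decay terms, write 1 + n_j + n_l = ½[coth(x_j/2) + coth(x_l/2)]. Since u coth u increases and x_j < x_m,

$$\coth\frac{x_j}{2}\le\frac{2}{x_j}\cdot\frac{x_m}{2}\coth\frac{x_m}{2},\qquad\frac{2}{x_j}\le\theta\coth\frac{\theta x_j}{2}.$$

The same holds for l, which proves Eq. (17).

Only at this point is fracton scaling used. With spectral dimension d_s and fractal dimension D_f, the density of states varies as g ∝ ω^{d_s−1}, and ℓ ∝ ω^{−d_s/D_f} [2,6]. I therefore assume

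$$g(\omega)\,\ell^2(\omega)\le\frac{3N'^2}{2v}\left(\frac{\omega}{\omega_c}\right)^{a-1},\qquad a=d_s\left(1-\frac{2}{D_f}\right).$$

If g is continuous at ω_c, then N′ = 2ℓ(ω_c)/λ_c. Since d_s ≤ D_f ≤ 3, one has a ≤ 1, and the choice a = 1 covers every fractal.

Suppose also that Γ_m(T′) ≤ ω_m. An integration by parts gives, for a > −1,

$$\int_0^\infty x^a\,h^2(x)\,\frac x2\coth\frac x2\,dx=\tfrac12\,(a+3)!\;\zeta(a+2).$$

Equations (16) and (17) then yield

$$K_{\rm loc}(T)\le\tfrac34\,(a+3)!\;\zeta(a+2)\;N'^2K_*\,\theta\left(\frac{\omega_c}{\omega_T}\right)^{1-a}.\tag{18}$$

For a = 1 this reads K_loc ≤ 18ζ(3)N′²K_*θ, whatever the crossover frequency.

## V. DISCUSSION

### A. Hard carbon

The comparison needs four inputs.

- **Conductivity.** The room-temperature value is about 5.5 W/m K [18]. I round the slope of the linear law down to K/T = 0.015 W/m K², so that K(20 K) = 0.3 W/m K.
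- **Velocity shift.** The fit in Ref. [1] is Δv/v = −2.91×10⁻⁵ T, with T in kelvin. I attribute all of it to the hopping coupling and take it as the branch average. Equation (7) then gives Δ(20 K) ≤ s(40 K) ≤ 1.17×10⁻³. This is generous, since the fitted law itself has Δ = 0.
- **Mean velocity.** I assume v = 4 km/s, about that of vitreous silica and low for so hard a solid. All bounds scale as 1/v. This gives K_*(20 K) = 0.0237 W/m K.
- **Damping.** A model of the linear law up to T′ = 300 K must have Γ ≤ ω there. I use this extreme value, with θ = 1/15.

Table I gives the results, using G < 4 and M ≤ 6.4.

**TABLE I.** Upper bounds at 20 K for N = N′ = 1. They scale as N² or N′². The last column is the value needed to reach 0.3 W/m K.

| Processes | Bound | K (W/m K) | Share of measured K | N or N′ needed |
|---|---|---|---|---|
| Phonon-assisted | Eq. (13) | 7×10⁻⁴ | 0.23% | 20 |
| Phonon-assisted | Eq. (14) | 1.0×10⁻² | 3.4% | 5 |
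| All three-mode, any fractal | Eq. (18), a = 1 | 3.4×10⁻² | 11% | 3 |
| All three-mode, d_s = 4/3, D_f = 2.5, crossover at 100 MHz | Eq. (18), a = 4/15 | 3×10⁻⁵ | 0.01% | about 100 |

The first row excludes phonon-assisted hopping as the common origin of the two linear laws. The rms hop would have to span twenty crossover wavelengths, between modes localized within about one.

This margin is much larger than the uncertainty of the inputs. If the measured wave is longitudinal and v_l/v_t ≤ 2, the branch average is at most three times the value used. An additive constant in K does not help either. Equation (13) gives K_hop(30 K) < 2.4×10⁻³ W/m K, which is under 2% of the measured rise between 20 and 30 K.

Other mechanisms that lower the velocity on heating only strengthen the bound. A mechanism that raises it could hide part of s, but it would have to cancel a shift some 400 times the observed one. The second row is unaffected by any such cancellation.

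The third row shows that processes among fractons do not close the gap. Its margin is modest in the extreme case a = 1. The fourth row shows that the margin is very large for percolation exponents and a crossover in the ultrasonic range.

At fixed N, N′ and T′, the bounds in the second and third rows fall as T³ on cooling. The measured conductivity falls only as T^1.4, so hopping does not explain the low-temperature regime either.

### B. Comparison with clathrates

The same test applies to type-I Ba₈Ga₁₆Sn₃₀. The hopping model gives K ≈ 0.003T W/m K for this compound, with hops of order 1 nm [9]. Reference [10] places the crossover at 1.3 meV and the hopping modes below 3 meV, and applies the model up to about 100 K.

Take v = 2 km/s, half the value quoted in Ref. [10], which weakens the bound eightfold. Then g_c = 7.4×10¹³ s/m³, and Eq. (15) gives

$$K_{\rm hop}\le3.6\times10^{-3}\,\eta\,(R/1\ {\rm nm})^2\ \ {\rm W/m\,K}.$$

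Reaching 0.3 W/m K at 100 K with R = 1 nm would require η > 80, so the assisting phonons would be heavily overdamped. With η < 1, the hops must exceed 9 nm.

### C. Scope and remaining mechanisms

The bounds concern three-mode processes involving well-defined localized modes. They do not cover higher-order processes or overdamped modes. They also allow a hopping contribution near room temperature, provided it does not extend linearly down to 20 K.

Extended, diffusive vibrations [11] are the natural remaining carriers. If the product of their density of states g and diffusivity D is constant, then K = (π²/3)(k_B²T/ħ)gD. This route to a linear law is known from jammed solids [19].

The following is an estimate, not a derivation. Hard carbon shows graphitic diffraction peaks [1]. A two-dimensional branch whose mean free path equals its wavelength has gD = 1/2 per sheet, whatever its dispersion. Three branches on randomly oriented sheets of spacing d, with an orientation factor 2/3, give

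$$K/T\approx\frac{\pi^2k_B^2}{3\hbar d}=0.017\ {\rm W/m\,K^2}\qquad(d=0.35\ {\rm nm}).$$

This minimum-conductivity argument [20], in a layered form [21], has the observed magnitude. A linear velocity shift can arise separately from thermally activated relaxation [22]. Neither mechanism is established here for hard carbon, and the exponent 1.4 remains unexplained.

## VI. CONCLUSION

The scaling relation between hopping conductivity and sound velocity has been replaced by the optimal inequality (13). It is complemented by the optimal damping bound (14), and by Eq. (18) for all three-mode processes. Hopping conduction requires a velocity shift that departs from proportionality to T. In hard carbon, for hops of the length the model assumes, the measured shift is too small by more than two orders of magnitude. The two linear laws are therefore not both due to phonon-fracton hopping. The same test can be applied to any disordered solid for which K(T) and v(T) are known.

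## APPENDIX: PROOF OF EQ. (12)

Put A = x_i/4, B = x_j/4, δ = A − B, y = (A+B)/2 and E = e^{−2y}. Then

$$f_j-f_i=\frac{\sinh\delta}{2\cosh A\cosh B},\qquad f_i+f_j=\frac{\cosh\delta+E}{2\cosh A\cosh B},$$

$$n_j-n_i=\frac{(f_j-f_i)\cosh\delta}{2\sinh A\sinh B},\qquad h^2(4\delta)=\frac{\delta^2}{\sinh^2\delta\,\cosh^2\delta}.$$

The left-hand side of Eq. (12), divided by ω_T²F_ij, therefore equals

$$\frac{8AB}{\sinh A\sinh B}\cdot\frac{\delta^2}{\sinh^2\delta\,\cosh\delta}\cdot\left[1+\frac{\delta(\cosh\delta+E)}{2y\sinh\delta}\right]^{-1}.$$

Each of the three factors is largest at δ = 0.

- The function ln(sinh u/u) is convex, since its second derivative is u⁻² − sinh⁻²u > 0. The first factor is thus at most 8y²/sinh²y.
- The second factor is at most 1.
- For the third, δ(cosh δ + E)/sinh δ ≥ 1 + E. This inequality is linear in E, so it suffices to check the endpoints. It reads δ coth δ ≥ 1 at E = 0, and δ coth(δ/2) ≥ 2 at E = 1.

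The product is at most 16y³/[(1 + 2y + E) sinh²y], with equality as δ → 0. This proves Eq. (12). The value at y = 0.9 is 3.733, so G > 3.73.

To show G < 4, use sinh²y ≥ y²(1 + y²/3). It is then enough that

$$P(y)=(3+y^2)(1+2y+E)-12y>0 .$$

For y ≥ 1, dropping E gives P > (y − 1)(2y² + 3y − 3) ≥ 0. For y ≤ 1, one has E > 1/8, and

$$P>2(1-y)^2(y+2)+\tfrac98y^2-\tfrac58\ \ge\ 4(1-y)^2+\tfrac98y^2-\tfrac58\ \ge\ \tfrac{36}{41}-\tfrac58>0 .$$

The function defining G vanishes at y → 0 and y → ∞, so its maximum is attained and is below 4.
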